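\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[subsection]

\newcommand{\IF}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mcal}{\mathcal{M}}

\begin{document}

\title{Cycle types of cyclotomic complete mappings:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bors and Wang proved that, for a fixed index and a large finite field, the cycle type of any first-order cyclotomic permutation with long cycles is also that of a complete mapping. We give a short, self-contained proof of their theorem, in which the multipliers of the permutation are exchanged one at a time. The original proof depends on Weil's bound through a theorem of Carlitz. The only character sum estimate in ours follows from Lagrange interpolation and the Cauchy--Schwarz inequality. The same argument prescribes the cycle types of several translates $f+c\id$ at once, which answers a question of Bors and Wang, and it gives their other two main theorems in a paragraph each.
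\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Background and main results}

A permutation $f$ of the finite field $\IF_q$ is a \emph{complete mapping} if $f+\id$ is a permutation too. The notion comes from Mann's work on orthogonal Latin squares \cite{Man42}. It is natural to ask which \emph{cycle types}, that is, multisets of cycle lengths, complete mappings can have. See \cite{BW22a,BW22b} for results on this problem, and \cite{Muy23} for its analogue for orthomorphisms of abelian groups.

Let $d$ divide $q-1$, and let $C$ be the subgroup of index $d$ in $\IF_q^{\ast}$. A function $f:\IF_q\to\IF_q$ is a \emph{first-order cyclotomic mapping of index $d$} if $f(0)=0$ and $f(x)/x$ is constant on every coset of $C$. We call these constants the \emph{multipliers} of $f$, and we shorten the name to \emph{index $d$ mapping}, or \emph{index $d$ permutation} if $f$ is bijective. An index $d$ permutation is \emph{$\epsilon$-long} if each of its cycles on $\IF_q^{\ast}$ has length at least $\epsilon q$.

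Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{Bors and Wang \cite[Theorem 1.1.1]{BW22a}}]\label{thm1}
Given positive integers $d,n$ and $\epsilon>0$, there is a $q_0(d,n,\epsilon)$ with the following property. If $q\geq q_0$, if $c_1,\ldots,c_n\in\IF_q$, and if $g$ is an $\epsilon$-long index $d$ permutation of $\IF_q$, then there is an index $d$ permutation $f$ with the same cycle type as $g$ such that $f+c_j\id$ is a permutation for every $j$.
\end{theorem}

The other two main results of \cite{BW22a} will come from the same tools.

\begin{theorem}[{\cite[Theorem 1.1.2]{BW22a}}]\label{thm2}
Let $q\equiv1\pmod d$ be sufficiently large in terms of $d$ and $n$. Given distinct $c_1,\ldots,c_n\in\IF_q$ and arbitrary maps $s_1,\ldots,s_n$ from $\IF_q^{\ast}/C$ to itself, some index $d$ mapping $f$ satisfies $(f+c_j\id)(D)=s_j(D)$ for all $j$ and all $D\in\IF_q^{\ast}/C$.
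\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1.3]{BW22a}}]\label{thm3}
Let $d>1$, and let $q\equiv1\pmod d$ be sufficiently large in terms of $d$. Then there is a non-additive function $f:\IF_q\to\IF_q$ such that each of $f$ and $f+\id$ fixes $0$ and acts on $\IF_q^{\ast}$ as a single cycle.
\end{theorem}

The only earlier proof of Theorem \ref{thm1} known to us is the original one. It parametrizes the possible cycle types and builds, for each of them, a model permutation whose multipliers are powers of one unknown primitive root. It then factors the resulting binomials $T^k+c_j$ and applies a theorem of Carlitz \cite{Car56} to the irreducible factors. That theorem is quoted in a form resting on Weil's bound \cite{Wei48}, and so on the Riemann hypothesis for curves. Theorem \ref{thm2} is derived in \cite{BW22a} from a generalization of Carlitz's theorem, and Theorem \ref{thm3} from a further character sum computation.

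We start instead from the given permutation $g$ and change one multiplier at a time. No classification of cycle types or model permutation is then required, and each step involves only \emph{linear} polynomials in the new multiplier. For these, the character sum estimate that we need has a half-page proof from first principles. The method also treats $f$ and its translates alike, so it proves the following stronger statement with no additional work.

\begin{theorem}\label{thm4}
Let $q$ be sufficiently large in terms of $d$, $n$ and $\epsilon$. Let $c_1,\ldots,c_n\in\IF_q$ be distinct, and let $g_1,\ldots,g_n$ be $\epsilon$-long index $d$ permutations of $\IF_q$. Then there is an index $d$ mapping $f$ such that, for every $j$, the function $f+c_j\id$ is a permutation with the same cycle type as $g_j$.
\end{theorem}

The case $n=2$, $(c_1,c_2)=(0,1)$ answers \cite[Question 7.2]{BW22a} affirmatively. We are not aware of an earlier answer.

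\subsection{Overview of this paper}

Section \ref{sec2} gives a condition under which a multiplier can be exchanged without altering the cycle type. The computation of cycle lengths behind it is that of \cite[Lemma 2.2]{BW22a}, which goes back to P\'olya \cite{Pol37}.

Section \ref{sec3} shows that $n$ such conditions can be met simultaneously. This is the linear case of Carlitz's theorem, and we prove it in full. The reduction to character sums by M\"obius inversion is the method of Vinogradov and Carlitz. That these sums admit a power saving was shown before Weil by Davenport \cite{Dav39}, using $L$-functions, so the estimate in Lemma \ref{sumLem} is not new. Its proof is a mean value argument of the kind introduced by Mordell \cite{Mor32} and Davenport, and the cancellation it uses is the one that makes Davenport's $L$-functions polynomials.

Sections \ref{sec4}--\ref{sec6} deduce the theorems. Choosing a multiplier $x$ through conditions on its translates $x+c$ is familiar from the work of Fear and Wanless \cite[Section 4]{FW17}, who use Weil's bound and do not consider cycle types. Section \ref{sec7} comments on shorter cycles.

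\subsection{Notation and terminology}

Throughout, $q$ is a prime power, $\phi$ is Euler's function and $\mu$ is the M\"obius function. The equation $\ord(y)=e$ means that $y$ is nonzero and has multiplicative order $e$. A \emph{character} is a homomorphism $\chi:\IF_q^{\ast}\to\mathbb{C}^{\ast}$, extended by $\chi(0)=0$. This convention includes the principal character $\chi_0$. A \emph{coset} is always a coset of $C$ in $\IF_q^{\ast}$.

\section{Cycle types under an exchange of one multiplier}\label{sec2}

An index $d$ mapping is bijective exactly when it permutes the cosets.

\begin{lemma}\label{exchangeLem}
Let $g$ be an index $d$ permutation of $\IF_q$, and let $D$ be a coset. Let $D=D_1,D_2,\ldots,D_{\ell}$ be the cycle of cosets through $D$ under $g$, let $a_i$ be the multiplier of $g$ on $D_i$, and put
\[
b:=a_2\cdots a_{\ell},\qquad e:=\ord(ba_1),
\]
where $b=1$ if $\ell=1$.
\begin{enumerate}
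\item If $g$ is $\epsilon$-long, then $e\geq\epsilon q/d$.
\item If $\ord(by)=e$, then replacing the multiplier on $D$ by $y$ turns $g$ into an index $d$ permutation with the same cycle type.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $U:=D_1\cup\cdots\cup D_{\ell}$ returns to its own coset exactly after multiples of $\ell$ steps, and $g^{\ell}$ acts on $U$ as multiplication by $ba_1$. Hence $ba_1\in C$, and all cycles of $g$ in $U$ have length $\ell e$. As $\ell\leq d$, this gives (1).

Membership in $C$ depends only on the order of an element. So $\ord(by)=e$ implies $by\in C$, and thus $yD=a_1D$. The new mapping therefore permutes the cosets just as $g$ does. By the first paragraph, all its cycles in $U$ have length $\ell\ord(by)=\ell e$. Outside $U$ it agrees with $g$, which proves (2).
\end{proof}

\section{The linear case of a theorem of Carlitz}\label{sec3}

\begin{lemma}\label{sumLem}
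Let $c_1,\ldots,c_n\in\IF_q$ be distinct, and let $\chi_1,\ldots,\chi_n$ be characters, not all principal. Then
\[
S:=\sum_{x\in\IF_q}\prod_{j=1}^n\chi_j(x+c_j)
\qquad\text{satisfies}\qquad
|S|\leq 2n\,q^{1-1/(4n)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\chi_1\neq\chi_0$. Put $m:=2n$, and let $\Mcal$ be the set of the $q^m$ monic polynomials of degree $m$ in $\IF_q[T]$. For $P\in\Mcal$, define
\[
Z(P):=\sum_{t\in\IF_q}\prod_{j=1}^n\chi_j(P(t+c_j)).
\]
Characters are multiplicative, and the substitution $x\mapsto x+t$ does not change $S$. Therefore
\[
\sum_{x_1,\ldots,x_m\in\IF_q}Z\big((T+x_1)\cdots(T+x_m)\big)
=\sum_{t\in\IF_q}\Big(\sum_{x\in\IF_q}\prod_{j=1}^n\chi_j(x+t+c_j)\Big)^m=qS^m.
\]
Each $P\in\Mcal$ occurs at most $m!$ times on the left, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{csEq}
q|S|^m\leq m!\sum_{P\in\Mcal}|Z(P)|\leq m!\,\Big(q^m\sum_{P\in\Mcal}|Z(P)|^2\Big)^{1/2}.
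\end{equation}
Now expand the square:
\[
\sum_{P\in\Mcal}|Z(P)|^2=\sum_{t,u\in\IF_q}\ \sum_{P\in\Mcal}\ \prod_{j=1}^n\chi_j(P(t+c_j))\,\overline{\chi_j(P(u+c_j))}.
\]
For fixed $t$ and $u$, the polynomial $P$ is evaluated at no more than $m$ distinct points. By Lagrange interpolation, applied to $P-T^m$, every assignment of values to these points is realized by the same number of $P\in\Mcal$. If $t+c_1\notin\{u+c_1,\ldots,u+c_n\}$, then the value $P(t+c_1)$ enters just one factor, and the sum over $P$ vanishes because $\sum_{y\in\IF_q}\chi_1(y)=0$. There are $nq$ other pairs $(t,u)$, and each contributes at most $q^m$ in absolute value. Hence \eqref{csEq} yields
\[
|S|^m\leq m!\sqrt{n}\,q^{m-1/2}\leq m^mq^{m-1/2},
\]
and the lemma follows on taking $m$-th roots.
\end{proof}

\begin{proposition}\label{orderProp}
Let $q$ be sufficiently large in terms of $n$ and $\epsilon>0$. Let $c_1,\ldots,c_n\in\IF_q$ be distinct, let $b_1,\ldots,b_n\in\IF_q^{\ast}$, and let $e_1,\ldots,e_n\geq\epsilon q$ be divisors of $q-1$. Then at least two elements $x\in\IF_q$ satisfy
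\[
\ord\big(b_j(x+c_j)\big)=e_j\qquad\text{for }j=1,\ldots,n.
\]
\end{proposition}

\begin{proof}
Let $\tau$ be the number of divisors of $q-1$. Recall that $\tau=O_{\delta}(q^{\delta})$ for every $\delta>0$. Indeed, if $q-1=\prod p^{v}$, then $\tau/(q-1)^{\delta}=\prod(v+1)p^{-v\delta}$, where each factor is bounded in terms of $\delta$ and is at most $1$ once $p^{\delta}\geq2$.

For $k\mid q-1$, the indicator function of the subgroup of order $k$ is the average $A_k$ of the $(q-1)/k$ characters that are trivial on it. By M\"obius inversion, the indicator function of the elements of order $e$ is
\[
\sum_{k\mid e}\mu(e/k)A_k=:\sum_{\chi}w_e(\chi)\chi .
\]
This is a signed sum of at most $\tau$ averages, so $\sum_{\chi}|w_e(\chi)|\leq\tau$. Moreover, since $e=\sum_{k\mid e}\phi(k)\leq\tau\phi(e)$, we have for $e\geq\epsilon q$ that
\[
w_e(\chi_0)=\sum_{k\mid e}\mu(e/k)\frac{k}{q-1}=\frac{\phi(e)}{q-1}\geq\frac{\epsilon}{\tau}.
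\]
The number of elements $x$ with the required property is
\[
N=\sum_{\chi_1,\ldots,\chi_n}\Big(\prod_{j=1}^n w_{e_j}(\chi_j)\chi_j(b_j)\Big)\sum_{x\in\IF_q}\prod_{j=1}^n\chi_j(x+c_j).
\]
The inner sum equals $q-n$ when all $\chi_j$ are principal, and Lemma \ref{sumLem} bounds it otherwise. Thus
\begin{equation}\label{countEq}
N\geq(\epsilon/\tau)^n(q-n)-2n\,\tau^nq^{1-1/(4n)}.
\end{equation}
As $\tau=q^{o(1)}$, the right-hand side tends to infinity with $q$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm4}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm4}]
We visit the $d$ cosets in turn and modify $g_1,\ldots,g_n$ as we go. On reaching the coset $D$, let $b_j$ and $e_j$ be the quantities that Lemma \ref{exchangeLem} attaches to $D$ and the current $g_j$. Then $e_j\geq\epsilon q/d$, so Proposition \ref{orderProp}, with $\epsilon/d$ in place of $\epsilon$, gives an $x_D\in\IF_q$ with
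\[
\ord\big(b_j(x_D+c_j)\big)=e_j\qquad\text{for }j=1,\ldots,n.
\]
For each $j$, replace the multiplier of $g_j$ on $D$ by $x_D+c_j$. By Lemma \ref{exchangeLem}, each $g_j$ remains a permutation and keeps its cycle type. In particular it remains $\epsilon$-long, and we can move on to the next coset.

When all cosets have been visited, we have $g_j=f+c_j\id$ for every $j$, where $f$ is the index $d$ mapping with multiplier $x_D$ on each coset $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm4} to the at most $n+1$ distinct elements of $\{0,c_1,\ldots,c_n\}$, with every $g_j$ equal to $g$. Then $f=f+0\cdot\id$ and all the $f+c_j\id$ are permutations with the cycle type of $g$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

For each coset $D$, choose $b_1,\ldots,b_n\in\IF_q^{\ast}$ with $b_js_j(D)=D$. Proposition \ref{orderProp}, with $\epsilon=1/(2d)$, gives an $x_D$ such that every $b_j(x_D+c_j)$ has order $(q-1)/d$ and hence lies in $C$. Let $f$ have multiplier $x_D$ on $D$. Then
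\[
(f+c_j\id)(D)=(x_D+c_j)D=b_j^{-1}D=s_j(D)
\]
for all $j$ and $D$.\qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

We use Proposition \ref{orderProp} twice, with $(c_1,c_2)=(0,1)$ and $\epsilon=1/(2d)$. First choose $a$ such that $a$ and $a+1$ have order $q-1$. Each of $a\id$ and $(a+1)\id$ then acts as a single cycle on $\IF_q^{\ast}$, and hence on the $d$ cosets. Next choose $x\neq a$ with
\[
\ord\big(a^{d-1}x\big)=\ord\big((a+1)^{d-1}(x+1)\big)=\frac{q-1}{d}.
\]
Let $f$ have multiplier $x$ on $C$ and multiplier $a$ on the other cosets. By Lemma \ref{exchangeLem}, $f$ and $f+\id$ are permutations with the cycle types of $a\id$ and $(a+1)\id$ respectively.

Non-additivity follows as in \cite[Section 6]{BW22a}. The function $f-a\id$ has exactly $q-(q-1)/d$ zeros. This number lies strictly between $q/2$ and $q$, so the zeros do not form an additive subgroup, and $f$ is not additive.\qed

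\section{Concluding remarks}\label{sec7}

Some restriction on the cycle type is necessary in Theorem \ref{thm1}, as the example $g=\id$, $c_1=-1$ shows. However, $\epsilon$ need not be fixed. Inequality \eqref{countEq} holds for every $\epsilon>0$, and its right-hand side still tends to infinity when $\epsilon$ is replaced by $q^{-\delta}/d$ for a fixed $\delta<1/(4n^2)$. For such $\delta$, and for $q$ large in terms of $d$, $n$ and $\delta$, Theorem \ref{thm4} therefore holds whenever all cycles of the $g_j$ on $\IF_q^{\ast}$ have length at least $q^{1-\delta}$. The same is true of Theorem \ref{thm1} for $\delta<1/(4(n+1)^2)$. We have not tried to optimize these exponents.

\end{document}
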